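# Multi-time temperature correlators of the Heisenberg XY chain at large distances and times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotics at large distances and times is derived for the temperature correlators of any even number of spins $\sigma^x,\sigma^y$ of the anisotropic XY chain in a field $h<1$. The temperature and the order of the operators are arbitrary, and the separations may be space-like or time-like. The exponential rate, the power of time and the amplitude are all found explicitly. The amplitude contains a vector for each spin. These vectors rotate as the temperature changes, so that the leading amplitude of the $xx$ autocorrelator can vanish at infinitely many temperatures. For $h>1$ the corresponding formula is obtained for the Jordan–Wigner strings.

## Introduction

Correlation functions of free-fermion spin chains can be written as Fredholm determinants, and a main use of these determinants is to find the behaviour at large distances and times. For the isotropic XX0 chain the determinants were obtained in [1]. Izergin, Kapitonov and Kitanine [2] showed that the equal-time two-point correlators of the anisotropic XY chain [3] are given by the same determinants with a deformed weight. The large-distance asymptotics of these correlators is known [4, 5]. The time-dependent problem, left open in [2], was taken up by Kapitonov and Pronko [6], who found Fredholm determinants with a matrix kernel.

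Long-time asymptotics at positive temperature has been derived for the XX0 chain [7, 8] and for the autocorrelator of the critical Ising chain [9, 10]. For the noncritical Ising chain the exponential rate was predicted semiclassically [11], by a partial summation of form factors [12], and by hydrodynamic arguments [13]. For general anisotropy there is numerical evidence of exponential decay [14]. Recently the constant factor was found for scalar determinants with one stationary point, which describe two-point functions of impenetrable bosons [15–17].

In this paper we prove an asymptotic formula, including the constant factor, for the correlators of any even number of spins of the anisotropic chain, taken at different times. We first show that the correlator is asymptotically a *scalar* determinant of the XX0 type, multiplied by one explicit factor for each spin. This is a multi-time counterpart of the deformation found in [2]. We also evaluate the scalar determinant. The answer is formula (1.11). We know of no earlier formula giving the power and the amplitude at time-like separations for anisotropy $\gamma\ne0,1$, or for more than two spins.

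No Riemann–Hilbert problem is used. The method adapts the operator approach to Szegő limit theorems [18, 19]. Stationary points are treated by the Mellin transformation, in the spirit of [20]. The Bogolyubov angle is treated by a commutative matrix factorization of Khrapkov's type [21] and by the determinant identities of [22]. We do not treat the gapless chains, degenerate directions such as the light cones, or the local spins for $h>1$.

Section 1 describes the model and states the answers. Section 2 sets up a calculus of oscillating projections, which section 3 applies to the scalar determinant. In section 4 the correlators are reduced to this determinant. Section 5 completes the calculation for the strings. Section 6 does so for the local spins and discusses particular cases. Appendix A contains the local calculation at a stationary point, and Appendix B three integrals.

## 1. The XY Heisenberg chain

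We consider the Hamiltonian
$$
H=-\frac12\sum_r\left(J_+\sigma^x_r\sigma^x_{r+1}+J_-\sigma^y_r\sigma^y_{r+1}+h\sigma^z_r\right),\qquad J_\pm=\frac{1\pm\gamma}2, \tag{1.1}
$$
with $\gamma>0$, $h\ge0$, $h\neq1$. The quasiparticle energy
$$
E(p)=\sqrt{(h-\cos p)^2+\gamma^2\sin^2p} \tag{1.2}
$$
is then positive. The classical point $(h,\gamma)=(0,1)$, where $E$ is constant, is excluded. The inverse temperature $0<\beta<\infty$ is fixed.

Let $O(t)=e^{itH}Oe^{-itH}$, and let $\mu_m=\prod_{r<m}\sigma^z_r$ be the Jordan–Wigner string. For even $N$ and $a_j=x,y$ we study, in the thermodynamic limit, the temperature averages
$$
G^{a_1\dots a_N}=\langle\sigma^{a_1}_{m_1}(t_1)\cdots\sigma^{a_N}_{m_N}(t_N)\rangle,\qquad
G^\mu=\langle\mu_{m_1}(t_1)\cdots\mu_{m_N}(t_N)\rangle. \tag{1.3}
$$
For odd $N$ the spin correlator vanishes by symmetry. For $N=2$ and equal times, $G^\mu$ is the generating function $\langle e^{\alpha Q(m)}\rangle$ of [2] at $\alpha=i\pi$.

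The large parameter is $L$, and we assume that $m_j/L\to\bar m_j$ and $t_j/L\to\bar t_j$. Each operator defines a curve and its scaling limit,
$$
x_j(p)=m_j+t_jE'(p),\qquad X_j(p)=\bar m_j+\bar t_jE'(p). \tag{1.4}
$$
The points are assumed to be *in general position*: for each $p$ at most one pair $j<l$ has $X_j(p)=X_l(p)$, and for this pair $X_j'(p)\ne X_l'(p)$.

A *crossing* $c$ is a momentum $p_c$ together with a pair $j<l$ such that $x_j(p_c)=x_l(p_c)$. It corresponds to a quasiparticle that passes through both operators. For large $L$ the number of crossings is constant and their positions converge.

It is convenient to include an auxiliary parameter $z\in[0,1]$, whose physical value is $z=1$. Put
$$
g=e^{-\beta E},\qquad \ell=\ln\frac{1-zg}{1+zg},\qquad s_j=\prod_{l\ne j}\operatorname{sign}(x_j-x_l),\qquad b_j=s_j\ell . \tag{1.5}
$$
Thus $\ell=\ln\tanh(\beta E/2)$ at $z=1$. Since $N$ is even, $\sum_js_j=0$. For a crossing of the pair $j<l$ define $\nu_c$, $\Lambda_c>0$ and two signs by
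$$
\nu_c=-\frac{\ell(p_c)}\pi,\qquad \varepsilon_c'\Lambda_c=(t_l-t_j)E''(p_c),\qquad \varepsilon_c=\prod_{i\ne j,l}\operatorname{sign}\big(x_j(p_c)-x_i(p_c)\big). \tag{1.6}
$$
Let $\mathcal G$ be the Barnes function and $\Xi(y)=\sum_{k\ \mathrm{odd}}y^k/k^2$, the sum being over $k\geq1$. The factor common to all the answers is
$$
\begin{aligned}
\mathcal D={}&\prod_{j=1}^N\exp\left\{\frac1{2\pi}\int x_jb_j\,dp-\frac1{8\pi^2}\iint_{p\ne q}\ln\left|2\sin\frac{p-q}2\right|db_j(p)\,db_j(q)\right\}\\
&\times\prod_c\Lambda_c^{\nu_c^2/2}\,|\mathcal G(1+i\nu_c)|\,\exp\left\{\frac i\pi\,\varepsilon_c\varepsilon_c'\,\Xi\big(zg(p_c)\big)\right\}.
\end{aligned} \tag{1.7}
$$
Momentum integrals are taken over the circle. The measure $db_j$ includes point masses at the jumps of $b_j$, and the condition $p\ne q$ removes their self-interaction.

The Bogolyubov transformation contributes the functional
$$
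\begin{gathered}
S[b]=\frac1{16\pi^2}\iint\ln\Omega(p,q)\,db(p)\,db(q),\\
\Omega(p,q)=E(p)E(q)+(h-\cos p)(h-\cos q)+\gamma^2(1-\cos p\cos q).
\end{gathered} \tag{1.8}
$$
The function $\ln\Omega$ is smooth. Indeed, the first two terms of $\Omega$ have a nonnegative sum, and the third vanishes only at $p=q=0,\pi$, where $\Omega=2E^2$. We also need the vector
$$
v^x[b]=\cos\left(\sqrt{J_+J_-}\,\varphi\right),\qquad v^y[b]=J_+\frac{\sin\left(\sqrt{J_+J_-}\,\varphi\right)}{\sqrt{J_+J_-}},\qquad \varphi=\frac1{2\pi}\int\frac{b(p)\sin p}{E(p)}\,dp, \tag{1.9}
$$
which is real and nonzero for every $\gamma>0$, and the positive constant $\bar\sigma$ given by
$$
\bar\sigma^8=\frac{16\gamma^2(1-h^2)}{(1+\gamma)^4}\quad(h<1),\qquad \bar\sigma^8=\frac{h^2-1}{h^2+\gamma^2-1}\quad(h>1). \tag{1.10}
$$

**Main result.** *For points in general position, with $z=1$ and $L\to\infty$,*
$$
G^{a_1\dots a_N}=\mathcal D\left(\prod_{j=1}^N\bar\sigma\,e^{S[b_j]}\,v^{a_j}[b_j]+o(1)\right)\qquad(h<1), \tag{1.11}
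$$
$$
G^\mu=\mathcal D\left(\prod_{j=1}^N\bar\sigma\,e^{S[b_j]}+o(1)\right)\qquad(h>1). \tag{1.12}
$$

The bounded terms in these formulae change by $o(1)$ if $b_j$ is built from the curves $X_j$ instead of $x_j$. In such terms we shall not distinguish the two choices.

## 2. Oscillating projections

We identify a sequence $(\xi_r)$ with the function $\sum_r\xi_re^{irp}$, and a function with the operator of multiplication by it. Let $P$ be the projection on the harmonics $r\ge0$, and put $Q=1-P$, $R=P-Q$. The trace norm is denoted by $\|\cdot\|_1$.

Off the diagonal, $P$ has the kernel $[2\pi(1-e^{i(p-q)})]^{-1}$. Its commutator with a smooth function therefore has a smooth kernel and is of trace class. If $\chi$ is smooth, $v^{\pm1}$ are bounded, and $v$ is smooth near the support of $\chi$, integration along the diagonal gives
$$
\operatorname{Tr}\chi\,(vPv^{-1}-P)=\frac i{2\pi}\int\chi\,\frac{v'}v\,dp. \tag{2.1}
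$$
We put
$$
W_j=e^{i(m_jp+t_jE)},\qquad P_j=W_jPW_j^{-1},\qquad Q_j=1-P_j,\qquad R_j=P_j-Q_j. \tag{2.2}
$$

Throughout the paper, parameters and smooth functions may depend on $L$, provided that they converge (functions with all their derivatives). Limits proved in this way are uniform on compact sets of parameters. In this section we assume only that each difference $X_j-X_l$, $j\neq l$, has finitely many zeros.

Let $\chi$ be smooth and supported in a compact subset of $\{X_j>X_l\}$. There the phase of $W_j^{-1}W_l$ has a negative derivative of order $L$. Repeated integration by parts shows that the harmonics of $\chi W_j^{-1}W_l$ with $r\ge0$ are $O((L+r)^{-\infty})$. Such functions $\chi$, together with those supported in $\{X_j<X_l\}$, span a dense subspace of $L^2$. Hence, for $j\ne l$,
$$
\begin{gathered}
\|P\chi W_j^{-1}W_lQ\|_1\to0,\qquad W_j^{-1}W_l\to0\ \text{ weakly},\\
W_j^{-1}R_lW_j\to\operatorname{sign}(X_j-X_l)\ \text{ strongly}.
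\end{gathered} \tag{2.3}
$$

Call a bounded sequence of operators $A=A_L$ *regular* if, for every $j$, the operators $W_j^{-1}AW_j$ and their adjoints converge strongly. Denote the limit of $W_j^{-1}AW_j$ by $A^{(j)}$. Regular sequences form an algebra which is closed under uniformly norm-convergent series. It contains the smooth functions and the $P_j$.

Let $\mathcal J$ be the set of sequences of the form
$$
J=\sum_jW_jK_jW_j^{-1}+o(1), \tag{2.4}
$$
where the $K_j$ are fixed trace-class operators and the remainder tends to zero in trace norm. A compact operator turns weak convergence into strong convergence, and multiplication by a trace-class operator turns strong convergence into convergence in trace norm. So (2.3) shows that $\mathcal J$ is a two-sided ideal of the regular sequences, that $J^{(j)}=K_j$, and that the product of two different terms of (2.4) tends to zero in trace norm. Consequently
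$$
\operatorname{Tr}J\to\sum_j\operatorname{Tr}J^{(j)},\qquad \det(1+J)\to\prod_j\det(1+J^{(j)}). \tag{2.5}
$$

We write $\equiv$ for equality modulo $\mathcal J$. The basic relations are
$$
[\chi,P_j]\equiv0,\qquad \chi P_jP_l\equiv\chi P_lP_j\equiv\chi P_j\quad\text{if } X_j>X_l\text{ on }\operatorname{supp}\chi. \tag{2.6}
$$
The first holds for every smooth $\chi$, because $[\chi,P_j]=W_j[\chi,P]W_j^{-1}$. The second follows from the first and from (2.3).

## 3. The scalar determinant

Consider the Fredholm determinant
$$
D=\det\big(1+n(U-1)\big),\qquad U=R_1R_2\cdots R_N,\qquad n=\frac{zg}{1+zg}. \tag{3.1}
$$
It is well defined, because each $R_j-R$ has a smooth kernel and $N$ is even. For $N=2$ it is a determinant of the kind met in the XX0 chain, with the dispersion $E$ in place of $h-\cos p$. We prove that for points in general position
$$
D=\mathcal D\,(1+o(1)). \tag{3.2}
$$

We have $1+n(U-1)=(1+zg)^{-1}(1+zgU)$, where $U$ is unitary and $\max g<1$. Hence $D\ne0$, and
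$$
\partial_z\ln D=\operatorname{Tr}Z,\qquad Z=gU(1+zgU)^{-1}-g(1+zg)^{-1}. \tag{3.3}
$$
Expanding in $z$ and moving the factors $g$ to the left gives
$$
Z\equiv\sum_{k\ge1}c_k(U^k-1),\qquad c_k=(-z)^{k-1}g^k,\qquad \sum_{k\ \mathrm{odd}}c_k=-\tfrac12\dot\ell. \tag{3.4}
$$
A dot denotes $\partial_z$.

Here and below, a congruence for a $k$-th power is obtained by applying fixed congruences polynomially many times inside products of contractions. The coefficients $c_k$ decay exponentially with all their derivatives, and in (3.4) each error term retains $k-1$ factors $g$. The errors are therefore summable in trace norm, uniformly in $L$, and the congruences may be summed over $k$.

We split the trace (3.3) by a partition of unity.

*Momenta away from the crossings.* Let $\chi$ vanish near all the points $p_c$. On each component of its support the curves have a fixed order, and by (2.6) the $P_j$ multiply as nested projections. Hence $\chi U^2\equiv\chi$ and $\chi U\equiv\chi(1+2\sum_js_jP_j)$. By (3.4),
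$$
J=\chi\Big(Z+\sum_j\dot b_jP_j\Big)\in\mathcal J. \tag{3.5}
$$

To find $J^{(j)}$, write $U^{(j)}=s_<Rs_>$, where $s_<$ and $s_>$ collect the factors of $s_j$ with $l<j$ and $l>j$. With $y=zgs_j$ we have
$$
zZ^{(j)}=(1+zg)^{-1}-s_>(1+yR)^{-1}s_>,\qquad 1+yR=(1+y)(P+e^{b_j}Q).
$$
Introduce the real function
$$
\mathcal U_j(p)=\int\ln\left|2\sin\frac{p-q}2\right|db_j(q).
$$
The Fourier series of the logarithm shows that $Pb_j=\frac12b_j+\frac i{2\pi}\mathcal U_j+\text{const}$. Thus $e^{\pm Pb_j}$ and $e^{\pm Qb_j}$ are bounded, and they preserve the ranges of $P$ and $Q$ respectively. It follows that
$$
(P+e^{b_j}Q)^{-1}=\big(e^{Pb_j}P+e^{-Qb_j}Q\big)e^{-Pb_j}.
$$
Up to a multiplication operator, $Z^{(j)}$ is therefore $-\dot b_jv_jPv_j^{-1}$, where
$$
v_j=s_>\sqrt{1-z^2g^2}\;e^{i\mathcal U_j/2\pi}.
$$
The case $z=0$ follows by continuity. A compact multiplication operator is zero, so $J^{(j)}=-\chi\dot b_j(v_jPv_j^{-1}-P)$.

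Now apply (2.1) and (2.5). Since $\sum_j\dot b_j=0$, the square root in $v_j$ drops out of the sum, and $P_j$ in (3.5) may be replaced by $P_j-P$. We obtain
$$
\operatorname{Tr}\chi Z=\sum_j\int\chi\,\dot b_j\left(\frac{x_j}{2\pi}+\frac{\mathcal U_j'}{4\pi^2}\right)dp+o(1). \tag{3.6}
$$

*Momenta near a crossing.* Fix a crossing of the pair $j<l$ and omit the index $c$ on its parameters. Let $\chi_0$ be a cutoff function equal to 1 near $p_c$, with small fixed support. Put $V=R_jR_l$ and $U'=\prod_{i\ne j,l}R_i$.

After multiplication by $\chi_0$, relations (2.6) show that each $R_i$ with $i\ne j,l$ commutes with all the projections modulo $\mathcal J$. They also give $(R_i-\operatorname{sign}(X_j-X_i))(V-1)\equiv0$. Thus
$$
\chi_0U\equiv\chi_0U'V,\qquad \chi_0U'^2\equiv\chi_0,\qquad \chi_0(U'-\varepsilon)(V-1)\equiv0 .
$$
So $\chi_0(U^k-1)$ is congruent to $\chi_0\varepsilon^k(V^k-1)$, with the additional term $\chi_0(U'-1)$ when $k$ is odd. The curves entering $U'$ do not cross on the support of $\chi_0$. Therefore
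$$
\chi_0Z\equiv\chi_0\sum_kc_k\varepsilon^k(V^k-1)-\chi_0\sum_{i\ne j,l}\dot b_iP_i. \tag{3.7}
$$

Write $W_j^{-1}W_l=e^{i\Phi}$ and introduce the coordinate $u$ by
$$
\Phi(p)=\Phi(p_c)+\tfrac12\varepsilon'\Lambda u^2,\qquad u(p_c)=0,\qquad u'(p_c)=1.
$$
On a fixed neighbourhood of $p_c$ the function $u(p)$ converges with all its derivatives. Choose an even cutoff function $\zeta$, equal to 1 near the origin and scaled so that $\int_0^\infty\zeta'(u)\ln u\,du=0$. Put $\chi_\delta=\zeta(u/\delta)$.

We denote by $o_\delta(1)$ a quantity which vanishes when first $L\to\infty$ and then $\delta\to0$. Since $\chi_\delta\to0$ strongly, (2.5) gives
$$
\operatorname{Tr}\chi_\delta J=o_\delta(1)\qquad\text{for every }J\in\mathcal J\text{ independent of }\delta. \tag{3.8}
$$

This allows us to transfer the first sum in (3.7) to the real line. Conjugation by $W_j^{-1}$ turns $V$ into $Re^{i\Phi}Re^{-i\Phi}$. Take a cutoff $0\le\chi_1\le1$ supported in the coordinate neighbourhood and equal to 1 on the support of $\chi_0$. Modulo $\mathcal J$, every $R$ in $\chi_0V^k$ may be replaced by $\chi_1R\chi_1$. The unitary change of variable $p\to u$ turns this operator into $\chi_1R_{\mathbb R}\chi_1$ plus an operator with a smooth kernel, which converges in trace norm. Here $R_{\mathbb R}$ has the kernel $\frac i\pi\,\mathrm{v.p.}\,(u-u')^{-1}$.

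The arguments of section 2 hold on the line for the two oscillating factors $1$ and $e^{i\varepsilon'\Lambda u^2/2}$ and for compactly supported functions. So the smooth kernel and the cutoffs $\chi_1$ may now be removed modulo the ideal on the line. By (3.8) and its analogue on the line, all these steps change $\operatorname{Tr}\chi_\delta Z$ by $o_\delta(1)$.

The traces on the line are given by (A.1), with $a=\chi_\delta c_k$ and $F(w)=\varepsilon^k(w^k-1)$. The first terms of (A.1) add up to
$$
\frac\varepsilon{2\pi}\int\chi_\delta\,\dot\ell\,|x_j-x_l|\,dp=\frac1{2\pi}\int\chi_\delta\,(x_j\dot b_j+x_l\dot b_l)\,dp .
$$
In the other terms,
$$
-\int a'(u)\operatorname{sign}u\,\ln|u|\,du=2c_k(p_c)\ln\delta+O\big(\delta|\ln\delta|\,\|c_k\|_{C^1}\big),
$$
and the sum over $k$ produces the function $\partial_z\ln[(1+\varepsilon zg(p_c)w)/(1+\varepsilon zg(p_c))]$. The corresponding integrals are calculated in Appendix B. Adding the trace of the last sum in (3.7), we find
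$$
\begin{aligned}
\operatorname{Tr}\chi_\delta Z={}&\frac1{2\pi}\sum_i\int\chi_\delta\,x_i\dot b_i\,dp\\
&+\partial_z\left\{\frac{\nu^2}2\ln(\Lambda\delta^2)+\ln|\mathcal G(1+i\nu)|+\frac i\pi\,\varepsilon\varepsilon'\,\Xi(zg(p_c))\right\}+o_\delta(1).
\end{aligned} \tag{3.9}
$$

*The sum of the contributions.* Take $\chi=1-\sum_c\chi_{\delta,c}$ in (3.6). Near a jump of $b_j$, of size $d=\pm2\pi\nu_c$, the function $\mathcal U_j$ is $d\ln|p-p_c|$ plus a continuous function. Integration by parts gives
$$
\int\chi\,\dot b_j\,\mathcal U_j'\,dp=-\iint_{p\ne q}\ln\left|2\sin\frac{p-q}2\right|d\dot b_j(p)\,db_j(q)-2\pi^2\ln\delta\sum_{c\ni j}\partial_z\nu_c^2+o_\delta(1),
$$
where the sum is over the crossings on the $j$-th curve.

Each crossing lies on two curves, so the terms with $\ln\delta$ cancel against those of (3.9). What remains is $\partial_z\ln\mathcal D$. Thus $\partial_z\ln(D/\mathcal D)\to0$, and the convergence is uniform on $[0,1]$ because $z$ was allowed to depend on $L$. Since $D=\mathcal D=1$ at $z=0$, integration proves (3.2).

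## 4. Determinant representation for the anisotropic chain

The Majorana operators $\Gamma^1_r=\mu_r\sigma^x_r$ and $\Gamma^2_r=\mu_r\sigma^y_r$ make the Hamiltonian quadratic [3]. For $\Gamma(\xi)=\sum_r(\xi^1_r\Gamma^1_r+\xi^2_r\Gamma^2_r)$ one finds $[H,\Gamma(\xi)]=\Gamma(\mathbf h\xi)$, where
$$
\mathbf h=\begin{pmatrix}0&if\\-i\bar f&0\end{pmatrix},\qquad f=h-J_+e^{ip}-J_-e^{-ip}=E\,(-e^{ip})^\kappa e^{i\theta}. \tag{4.1}
$$
The winding number is $\kappa=0$ for $h>1$ and $\kappa=1$ for $h<1$, and $\theta$ is smooth, odd and periodic. The Bogolyubov matrix
$$
B=\frac1{\sqrt2}\begin{pmatrix}i(-e^{ip})^\kappa e^{i\theta/2}&0\\0&e^{-i\theta/2}\end{pmatrix}\begin{pmatrix}1&-1\\1&1\end{pmatrix}
$$
satisfies $B^{-1}\mathbf hB=\operatorname{diag}(E,-E)$. We call this the diagonal basis, and put $\hat{\mathbf h}=\mathbf h/E$ and
$$
\mathbf P=BPB^{-1}=\operatorname{diag}\big(e^{i\kappa p+i\theta/2}Pe^{-i\kappa p-i\theta/2},\ e^{-i\theta/2}Pe^{i\theta/2}\big),\qquad \mathbf Q=1-\mathbf P. \tag{4.2}
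$$

Let $\Pi_>,\Pi_0,\Pi_<$ be the projections on the sites $r>0$, $r=0$, $r<0$. Conjugation by $\mu_0$ acts on the argument of $\Gamma$ as $2\Pi-1$, with $\Pi=\Pi_>+\Pi_0$. Conjugation by the spin $\sigma^x_0\cos\alpha+\sigma^y_0\sin\alpha$ acts as $-(2\Pi-1)$, where now
$$
\Pi=\Pi_>+|\eta\rangle\langle\eta|,\qquad 1-\Pi=\Pi_<+|\xi\rangle\langle\xi| . \tag{4.3}
$$
Here $\xi=(\cos\alpha,\sin\alpha)$ and $\eta=(-\sin\alpha,\cos\alpha)$ are vectors at the site 0. In both cases $\Pi-\mathbf P$ is of trace class.

Let $G$ be the average of a product of strings, or of spins with angles $\alpha_j$, in the Gaussian state defined by
$$
\langle\Gamma(\xi_1)^*\Gamma(\xi_2)\rangle=2\big(\xi_1,(1-\mathbf n)\xi_2\big),\qquad \mathbf n=B\operatorname{diag}(n,1-n)B^{-1}.
$$
At $z=0$ this is the ground state. At $z=1$ we have $\mathbf n=(1+e^{\beta\mathbf h})^{-1}$, which is the limit of the Gibbs states of open chains. The temperature state of the infinite spin chain is unique [23], so periodic chains give the same limit.

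For a bounded real function $b$, with even and odd parts $b_e$ and $b_o$, define
$$
\Delta[b]=\det\left[(\mathbf P+\Psi\mathbf Q)^{-1}\big(\Pi+\Psi(1-\Pi)\big)\right],\qquad \Psi=\hat{\mathbf h}\,e^{\mathbf u},\qquad \mathbf u=b_e+b_o\hat{\mathbf h}. \tag{4.4}
$$
The result of this section is
$$
(G/D)^2=\prod_{j=1}^N\Delta[b_j]+o(1), \tag{4.5}
$$
where the $j$-th factor contains the projection $\Pi$ of the $j$-th operator. It requires only that the differences $X_j-X_l$ have finitely many zeros.

To prove it, consider first a finite open chain. Let $O$ be an even element of the Clifford group, so that $O\Gamma(\xi)O^{-1}=\Gamma(\mathbf O\xi)$. Let $O^{\rm rev}$ be obtained from $O$ by reversing the order of the Majorana operators. Then $OO^{\rm rev}$ is a number, and the standard trace formula (see [24]) reads
$$
(\operatorname{Tr}O)^2=OO^{\rm rev}\det(1+\mathbf O).
$$
Each factor $\sigma^z_r=-i\Gamma^1_r\Gamma^2_r$ contributes $-1$ to $OO^{\rm rev}$, and the evolution operators contribute 1. Applying the formula to a Gaussian density matrix, with and without our product of operators, gives
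$$
G^2=(-1)^{\sum m_j}\det\big(1+\mathbf n(\mathbf U-1)\big),\qquad \mathbf U=\mathbf R_1\cdots\mathbf R_N, \tag{4.6}
$$
where $\mathbf R_j=\mathbf W_j(2\Pi-1)\mathbf W_j^{-1}$ and $\mathbf W_j=e^{im_jp+it_j\mathbf h}$.

We use this for the restrictions of the chosen state to growing chains. The product of operators converges in norm by the Lieb–Robinson bound [25]. The operator $\mathbf U-1$ converges in trace norm, because $\partial\mathbf R_j/\partial t_j$ is a fixed finite-rank commutator conjugated by strongly convergent unitary operators. So (4.6) holds on the infinite chain.

Let $\mathbf U_0$ be obtained from $\mathbf U$ by replacing every $\Pi$ by $\mathbf P$. In the diagonal basis $\mathbf U_0=\operatorname{diag}(U,U_-)$, where $U_-$ is $U$ with $E$ replaced by $-E$. Transposition in the site basis takes $U_-$ to $U^{-1}$ and leaves $n$ unchanged. Moreover,
$$
\det(R_jR)=e^{i\pi\operatorname{Tr}(Q_j-Q)}=(-1)^{m_j}
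$$
by (2.1), so $\det U=(-1)^{\sum m_j}$. Hence
$$
\det\big(1+\mathbf n(\mathbf U_0-1)\big)=D\,\det\big(n+U^{-1}(1-n)\big)=(-1)^{\sum m_j}D^2 .
$$
We arrive at the exact formula
$$
(G/D)^2=\det(1+J),\qquad J=\big(1+\mathbf n(\mathbf U_0-1)\big)^{-1}\mathbf n\,(\mathbf U-\mathbf U_0). \tag{4.7}
$$

Section 2 applies to each component in the diagonal basis, the curves of the second component being $x_j(-p)$. The inverse in (4.7) is a regular sequence, since $1+zgU$ and $zg+U_-$ are inverted by geometric series. Also $\mathbf U-\mathbf U_0\in\mathcal J$. Thus $J\in\mathcal J$, and (2.5) applies.

After conjugation by the signs coming from $l>j$, the $j$-th limiting factor is the determinant of
$$
\big[1-\mathbf n+\mathbf n\mathbf s(2\mathbf P-1)\big]^{-1}\big[1-\mathbf n+\mathbf n\mathbf s(2\Pi-1)\big],\qquad \mathbf s=B\operatorname{diag}\big(s_j(p),s_j(-p)\big)B^{-1}.
$$
Cancel the invertible left factor $1-\mathbf n+\mathbf n\mathbf s$ in the two brackets. In the diagonal basis,
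$$
(1-\mathbf n+\mathbf n\mathbf s)^{-1}(1-\mathbf n-\mathbf n\mathbf s)=\operatorname{diag}\big(e^{b_j(p)},-e^{b_j(-p)}\big),
$$
which is $\Psi$. This proves (4.5).

It suffices to calculate $\Delta[b]$ for smooth $b$. Indeed,
$$
\Delta[b]=\det\left[1+(\mathbf P+\Psi\mathbf Q)^{-1}(1-\Psi)(\Pi-\mathbf P)\right].
$$
The inverse is given by geometric series, since $P+e^bQ=(1+y)^{-1}(1+yR)$ with $y=-\tanh(b/2)$, and $P-e^bQ=(P+e^bQ)R$. So $\Delta[b]$ is continuous under bounded convergence of $b$ almost everywhere. The same is true of $v^a[b]$, and of $S[b]$ after integration by parts.

## 5. The simplest correlator

For the strings at $h>1$ we show that
$$
\Delta[b]=\Delta[0]\,e^{2S[b]}. \tag{5.1}
$$

Split a smooth scalar function into its parts with positive and negative harmonics, dividing the zeroth harmonic equally, and denote these parts by the subscripts $\pm$. The matrix $\mathbf u$ has two decompositions $\mathbf u=\mathbf u_++\mathbf u_-=\tilde{\mathbf u}_++\tilde{\mathbf u}_-$, where
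$$
\mathbf u_\pm=(b_e)_\pm+(b_o)_\pm\hat{\mathbf h},\qquad \tilde{\mathbf u}_\pm=(b_e)_\pm+(b_o/E)_\pm\mathbf h . \tag{5.2}
$$
All these matrices commute.

The operators $\mathbf u_+$ and $\mathbf u_-$ preserve the ranges of $\mathbf P$ and $\mathbf Q$ respectively. The odd function $b_o/E$ has no zeroth harmonic, and $\mathbf h$ has only the harmonics $0,\pm1$. Hence $\tilde{\mathbf u}_+$ has only nonnegative harmonics and $\tilde{\mathbf u}_-$ only nonpositive ones. It follows that
$$
\mathbf P+\Psi\mathbf Q=e^{\mathbf u_+}Ae^Y,\qquad \Pi+\Psi(1-\Pi)=e^{\tilde{\mathbf u}_+}\tilde Ae^{\tilde Y}, \tag{5.3}
$$
where
$$
\begin{aligned}
A&=\mathbf P+\hat{\mathbf h}\mathbf Q,& Y&=-\mathbf u_+\mathbf P+\mathbf u_-\mathbf Q,\\
\tilde A&=\Pi+\hat{\mathbf h}(1-\Pi),& \tilde Y&=-\tilde{\mathbf u}_+\Pi+\tilde{\mathbf u}_-(1-\Pi).
\end{aligned}
$$
Put $\mathbf w=\tilde{\mathbf u}_+-\mathbf u_+=w_0\hat{\mathbf h}$, with $w_0=E\,(b_o/E)_+-(b_o)_+$. The operator in (4.4) is similar to
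$$
\big(A^{-1}e^{\mathbf w}Ae^{-\mathbf w}\big)\big(e^{\mathbf w}A^{-1}\tilde Ae^{-\mathbf w}\big)\big(e^{\mathbf w}e^{\tilde Y}e^{-Y}\big). \tag{5.4}
$$

We use two identities for bounded operators (see [22]):
$$
\det(e^{X}e^{-X'})=e^{\operatorname{Tr}(X-X')},\qquad \det(e^Xe^{X'}e^{-X-X'})=e^{\frac12\operatorname{Tr}[X,X']}.
$$
The first holds when $X-X'$ is of trace class, and the second when $[X,X']$ is.

In the diagonal basis $A=\operatorname{diag}(1,R)$. The operator $w_0-Rw_0R$ changes sign under conjugation by $R$, so it is traceless. Thus the first factor of (5.4) has determinant 1. With $K=\mathbf w+\tilde Y-Y$ we get
$$
\Delta[b]=\det(A^{-1}\tilde A)\,\exp\left\{\operatorname{Tr}K+\tfrac12\operatorname{Tr}[\mathbf w,Y]\right\}. \tag{5.5}
$$
Here $K=\mathbf u(\mathbf P-\Pi_>-\Pi_0)$ is of trace class, which allowed us to replace $\tilde Y$ by $Y$ in the commutator. Since $\hat{\mathbf h}$ is off-diagonal in the original basis, (2.1) and (4.2) give
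$$
\operatorname{Tr}\mathbf u(\mathbf P-\Pi_>-\Pi_0)=-\kappa\bar b,\qquad \bar b=\frac1{2\pi}\int b\,dp. \tag{5.6}
$$
For $h>1$ this vanishes.

Further, $[\mathbf w,Y]=-\mathbf u[\mathbf w,\mathbf P]$. Integrating its kernel along the diagonal, in the diagonal basis, gives
$$
\tfrac12\operatorname{Tr}[\mathbf w,Y]=\frac i{2\pi}\int w_0\,db_o .
$$
The kernel of $P$ and the oddness of $b_o$ give
$$
w_0(p)=\frac i{4\pi}\int\frac{E(p)-E(q)}{E(q)}\,\frac{\sin q}{\cos q-\cos p}\,b(q)\,dq=\frac i{4\pi}\int b(q)\,\partial_q\ln\Omega(p,q)\,dq. \tag{5.7}
$$
To check the second equality, write $\Omega=E_pE_q+C$. The function $C$ is symmetric, affine in each of the variables $\cos p$ and $\cos q$, and equal to $E_p^2$ at $q=p$. Therefore
$$
(\cos p-\cos q)\,E_q\,\frac{\partial\Omega}{\partial\cos q}=E_p(C-E_q^2)+E_q(E_p^2-C)=(E_p-E_q)\,\Omega ,
$$
as required. Since $\Omega$ is even in each variable, (5.7) yields $\frac12\operatorname{Tr}[\mathbf w,Y]=2S[b]$. This proves (5.1).

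To find the constant, take $N=2$, $z=0$ and $t_1=t_2=0$. Then $G$ is, up to a sign, the Toeplitz determinant with symbol $e^{i\theta}$ [3]. By the strong Szegő theorem this determinant tends to $\exp(-\sum_{k\ge1}k|\theta_k|^2)$, where $\theta_k$ are the Fourier coefficients of $\theta$. Write $f=\mathrm{const}\,(1-\lambda_1e^{ip})(1-\lambda_2e^{-ip})$ with $|\lambda_{1,2}|<1$. The limit is
$$
\left[(1-\lambda_1^2)(1-\lambda_2^2)(1-\lambda_1\lambda_2)^{-2}\right]^{1/4}=\bar\sigma^2 .
$$
By (4.5), $\Delta[0]^2=\bar\sigma^4$. Since $N$ is even, the square of $G/D$ now agrees with the square of the product in (1.12).

It remains to fix the sign. Keep the points $(m_j,t_j)$, and decrease first $z$ and then $\gamma$ to zero. The limiting points $(\bar m_j,\bar t_j)$ are distinct, and $E'$ stays analytic and nonconstant. So (4.5) holds uniformly along this path, with a positive limit. For large $L$ the continuous function $G/D$ must then stay near one and the same branch of the square root. At the end of the path all spins point along the field, and $G=D=1$. Hence the sign is positive, and (3.2) gives (1.12).

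## 6. Correlators of the local spins

For $h<1$ and the projection (4.3), the answer is
$$
\Delta[b]=\Delta_0\,e^{2S[b]}\,\big(v^x[b]\cos\alpha+v^y[b]\sin\alpha\big)^2,\qquad \Delta_0^2=\bar\sigma^4. \tag{6.1}
$$

The difference from section 5 is that $\tilde{\mathbf u}_\pm$ do not preserve the directions $\xi,\eta$ at the site 0. The factorization (5.3) now holds with
$$
\tilde A=\Pi_>+|\eta'\rangle\langle\eta|+\hat{\mathbf h}\big(\Pi_<+|\xi'\rangle\langle\xi|\big),\qquad \tilde Y=-\tilde{\mathbf u}_+\Pi_>+\tilde{\mathbf u}_-\Pi_<, \tag{6.2}
$$
where $\eta'=e^{-\tilde{\mathbf u}_+}\eta$ and $\xi'=e^{\tilde{\mathbf u}_-}\xi$.

The harmonics of $b_o/E$ with numbers $\pm1$ are $\mp i\varphi$, with $\varphi$ as in (1.9). By (4.1), the zeroth harmonics of $\tilde{\mathbf u}_+$ and $\tilde{\mathbf u}_-$ are
$$
\tfrac12\bar b+\varphi M\quad\text{and}\quad\tfrac12\bar b+\varphi M^T,\qquad M=\begin{pmatrix}0&-J_-\\J_+&0\end{pmatrix}. \tag{6.3}
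$$
Formula (5.5) remains valid, now with $K=\tilde{\mathbf u}_+\Pi_0+\mathbf u(\mathbf P-\Pi_>-\Pi_0)$. By (5.6) and (6.3), $\operatorname{Tr}K=\bar b-\bar b=0$. The commutator term is again $2S[b]$. So we have only to calculate $\det(A^{-1}\tilde A)$.

The part of $\eta'$ on the sites $r>0$ and the part of $\xi'$ on the sites $r<0$ can be removed by multiplying $\tilde A$ on the right by a unipotent operator of determinant 1. What is left are the vectors
$$
\eta''=e^{-\bar b/2}e^{-\varphi M}\eta,\qquad \xi''=e^{\bar b/2}e^{\varphi M^T}\xi
$$
at the site 0. The determinant is linear in its columns, so it is a bilinear form in $\eta''$ and $\xi''$. This form does not depend on $\alpha$, because a rotation of the pair $\langle\xi|,\langle\eta|$ has determinant 1.

Consider the second components of the vectors in the range of $\tilde A$. The terms with $\Pi_>$ and $\Pi_<$ produce the subspace
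$$
e^{ip}\operatorname{Ran}P+e^{-ip}e^{-i\theta}\operatorname{Ran}Q=e^{-i\theta_+}\big(e^{ip}\operatorname{Ran}P+e^{-ip}\operatorname{Ran}Q\big),
$$
which has codimension two. The two remaining columns contribute vectors proportional to $\eta''_2$ and $\xi''_1$. If either of these numbers vanishes, $\tilde A$ is not surjective and the determinant is zero. The bilinear form is therefore $\Delta_0\,\eta_2''\xi_1''$ with a constant $\Delta_0$. Since $M^2=-J_+J_-$,
$$
(e^{-\varphi M}\eta)_2=(e^{\varphi M^T}\xi)_1=v^x\cos\alpha+v^y\sin\alpha .
$$
This gives the first formula of (6.1).

The constant is found as in section 5, from the equal-time $xx$ correlator at $z=0$. This is again the Toeplitz determinant with symbol $e^{i\theta}$. Now $f=-J_+e^{ip}(1-\lambda_1e^{-ip})(1-\lambda_2e^{-ip})$ with $|\lambda_{1,2}|<1$, and the Szegő limit is the squared spontaneous magnetization [4],
$$
\left[(1-\lambda_1^2)(1-\lambda_2^2)(1-\lambda_1\lambda_2)^2\right]^{1/4}=\bar\sigma^2 .
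$$

The sign needs more care than before, because individual components of $v$ may vanish. Regard $G/D$ as a multilinear form $T_L(z)$ in the vectors $(\cos\alpha_j,\sin\alpha_j)$. Let $T(z)$ be the tensor product of the vectors $\bar\sigma e^{S[b_j]}v[b_j]$. It is continuous in $z$ and never zero.

By (4.5) and (6.1), the forms $T_L(z)$ are bounded, and every limit point has the same square as $T(z)$. Polynomials with equal squares differ only by a sign. So for large $L$ the form $T_L(z)$ is uniformly close to $\pm T(z)$, and by continuity the sign does not depend on $z$.

It thus suffices to take $z=0$ and all $\alpha_j=0$. Move $(h,\gamma)$ along a straight segment to the classical point $(0,1)$. On this segment $G^2-\bar\sigma^{2N}\to0$ uniformly. Away from the end point this is (4.5). As the end point is approached, $\theta\to0$ and $\|\Pi-\mathbf P\|_1\to0$, so (4.7) gives $G^2\to1$ uniformly in all $m_j,t_j$, while $\bar\sigma\to1$. At the end point the operators $\sigma^x_r$ are conserved and $\sigma^x_r\sigma^x_{r+1}=1$ in the ground state, so $G=1$. By continuity the sign is positive. Together with (3.2), this proves (1.11).

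We close with some consequences and checks.

*Order of the operators.* A permutation of the operators changes only the signs $\varepsilon_c'$ in (1.7). The modulus of the leading term is thus the same for time-ordered and out-of-time-ordered products.

*Two-point functions.* Place the spins at $(m,t)$ and $(0,0)$. Then $b_1=-b_2=\ell\operatorname{sign}(m+tE')$. With $\phi=\frac12\sqrt{1-\gamma^2}\,\varphi[b_1]$, formula (1.11) becomes
$$
G^{xx}=\bar\sigma^2e^{2S[b_1]}\mathcal D\,\big(\cos^2\phi+o(1)\big),\qquad
G^{yy}=-\bar\sigma^2e^{2S[b_1]}\mathcal D\left(\frac{1+\gamma}{1-\gamma}\sin^2\phi+o(1)\right), \tag{6.4}
$$
the value at $\gamma=1$ being understood as a limit. Up to the nonzero constant given by (1.7), $\mathcal D$ is asymptotic to
$$
|t|^{\frac12\sum_c\nu_c^2}\exp\left\{\frac1{2\pi}\int|m+tE'(p)|\,\ln\tanh\frac{\beta E(p)}2\,dp\right\}. \tag{6.5}
$$
The rate has the form predicted for the Ising chain in [12, 13]. For $h<|1-\gamma^2|$ and small $m/t$ there are four crossings, and all of them contribute to the power.

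*Vanishing of the amplitude.* Let $\gamma<1$, $1-\gamma^2<h<1$, $m=0$ and $t\to+\infty$. The crossings are $p=0$ and $p=\pi$, and
$$
\phi=\frac{\sqrt{1-\gamma^2}}{2\pi}\int_0^\pi\frac{\sin p}{E(p)}\,\ln\tanh\frac{\beta E(p)}2\,dp. \tag{6.6}
$$
This angle decreases monotonically from $0$ to $-\infty$ as the temperature grows. Hence the leading amplitudes of the $xx$ and $yy$ autocorrelators vanish alternately, each at an infinite sequence of temperatures. The effect is absent in the Ising chain, where $v^x=1$.

*Space-like directions.* If $|\bar m|>|\bar t|\max|E'|$, there are no crossings and $b_1=\pm\ell$ is even. Then $S=\varphi=0$, and
$$
G^{xx}=\bar\sigma^2\exp\Big\{|m|\ell_0+\sum_{k\ge1}k\ell_k^2\Big\}\,(1+o(1)),
$$
where $\ell_k$ are the Fourier coefficients of $\ell$. At $t=0$ this is the known asymptotics [4, 5] of the correlator represented in [2].

*Two exact relations.* For $\gamma=1$ one has $d\sigma^x/dt=h\sigma^y$. In agreement with this, the $t_j$-derivative of the leading exponent in (1.7) is $h\varphi[b_j]=hv^y/v^x$. For $N=2$, the identity $\frac d{dp}\Xi(g)=\frac\beta2E'\ell$ shows that the phase of $\mathcal D$ equals $\beta/2$ times the $t$-derivative of the exponent in (6.5). This is the phase suggested by the Kubo–Martin–Schwinger condition.

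## Appendix A

In this appendix $R=R_{\mathbb R}$ and $V=R\,e^{i\varepsilon'\Lambda u^2/2}R\,e^{-i\varepsilon'\Lambda u^2/2}$, with $\Lambda\ge1$. Let $a(u)$ be smooth and compactly supported, and let $F$ be a polynomial with $F(1)=0$. Define $\vartheta(\lambda)\in(0,\pi)$ and $F_0(\lambda)$ by
$$
\cos\vartheta=\tanh\pi\lambda,\qquad F_0=\frac14\sum_{\pm,\pm}F(\pm e^{\pm i\vartheta})-\frac12F(-1).
$$
Then, with $\psi$ the digamma function,
$$
\begin{aligned}
\operatorname{Tr}aF(V)={}&\frac{F(-1)}{2\pi}\,\Lambda\int a(u)|u|\,du\\
&+\frac1\pi\int F_0(\lambda)\left\{a(0)\left[\ln\Lambda-\operatorname{Re}\psi(\tfrac12+i\lambda)\right]-\int a'(u)\operatorname{sign}u\,\ln|u|\,du\right\}d\lambda\\
&+\frac{\varepsilon'a(0)}{4\pi}\int_0^\pi\left[F(e^{i\vartheta})-F(e^{-i\vartheta})\right]d\vartheta+O(\Lambda^{-1/2}).
\end{aligned} \tag{A.1}
$$
For $F(w)=w^k-1$ and $a$ supported in a fixed interval, the error is at most $Ck\|a\|_{C^4}\Lambda^{-1/2}$.

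The operator $aF(V)$ is of trace class. Indeed, the two reflections in $V$ differ by an operator with a smooth kernel, and each commutes with a cutoff function up to a trace-class operator. A change of the sign $\varepsilon'$ replaces $V$ by $V^{-1}$, up to conjugation by a function, so we may take $\varepsilon'=1$. By linearity it suffices to treat $F(w)=w-1$ and polynomials with $F(\pm1)=0$.

For $F(w)=w-1$ we integrate the kernel along the diagonal. With $\tilde a(s)=\int a(u)e^{isu}du$,
$$
\operatorname{Tr}a(V-1)=\frac\Lambda{\pi^2}\,\mathrm{v.p.}\!\int\frac{e^{is^2/2\Lambda}\tilde a(s)-\tilde a(0)}{s^2}\,ds=-\frac\Lambda\pi\int a|u|\,du+\frac i\pi a(0)+O(\Lambda^{-1}).
$$
This is (A.1), since here $F_0=0$.

Now let $F(\pm1)=0$. Rescale $u$ so that the phase becomes $u^2/2$ and $a$ becomes $a(u/\sqrt\Lambda)$. In the variable $x$ Fourier conjugate to $u$,
$$
V=\operatorname{sign}(x)\operatorname{sign}(x-i\partial_x)=e^{-ix^2/2}V_0e^{ix^2/2},\qquad V_0=\operatorname{sign}(x)\operatorname{sign}(-i\partial_x).
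$$
The operator $V_0$ commutes with dilations. The functions $(x\pm i0)^{-1/2+i\lambda}$ are eigenfunctions of $\operatorname{sign}(-i\partial_x)$ with eigenvalues $\pm1$. Hence, in the Mellin basis $|x|^{-1/2+i\lambda}$ on the two half-lines,
$$
V_0=\begin{pmatrix}\cos\vartheta&i\sin\vartheta\\ i\sin\vartheta&\cos\vartheta\end{pmatrix}.
$$
So $F(V_0)$ has the kernel
$$
\mathcal K(x,x')=\frac1{2\pi}\int F_\pm(\lambda)\,|x|^{-1/2+i\lambda}|x'|^{-1/2-i\lambda}\,d\lambda,\qquad F_\pm=\tfrac12\left[F(e^{i\vartheta})\pm F(e^{-i\vartheta})\right],
$$
where the sign is that of $xx'$. For the polynomial obtained from $w^k-1$ by subtracting a multiple of $w-1$, we have $|F_\pm|\le Ck/\cosh\pi\lambda$.

Write $a(u)=\int\hat a(\omega)e^{i\omega u}d\omega$. The operator $e^{i\omega u}$ is a shift in $x$. Using the homogeneity of $\mathcal K$, we get
$$
\operatorname{Tr}aF(V)=\int\hat a(\omega)\,\tau(\omega/\sqrt\Lambda)\,d\omega,\qquad \tau(\omega)=e^{i\omega^2/2}\int e^{i\omega^2y}\,\mathcal K(y,y+1)\,dy. \tag{A.2}
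$$
To justify this, take the trace first over $X^{-1}<|x|<X$, where the kernel is continuous, and let $X\to\infty$. The decomposition below bounds the truncated $y$-integrals, at fixed $\lambda$, by $C(1+|\lambda|+|\ln|\omega||)$. So the limit may be taken under the integrals over $\lambda$ and $\omega$.

Put $s=\frac12+i\lambda$. For $y>0$,
$$
y^{s-1}(1+y)^{-s}=\frac1{1+y}+\rho(y),\qquad |\rho(y)|\le\frac{C(1+|\lambda|)}{y^{1/2}(1+y)^{3/2}},\qquad \int_0^\infty\rho\,dy=\psi(1)-\psi(s).
$$
The last equality follows from the substitution $y/(1+y)\to y$. Use $|e^{i\omega^2y}-1|\le2|\omega|y^{1/2}$ in the term with $\rho$, and the expansion of the exponential integral in the other term. With $\gamma_E$ Euler's constant, this gives for all real $\omega\ne0$
$$
\int_0^\infty e^{i\omega^2y}y^{s-1}(1+y)^{-s}dy=-\ln(-i\omega^2)-\psi(s)-2\gamma_E+O\big((1+|\lambda|)|\omega|\big).
$$
With the same accuracy, the region $y<-1$ gives the complex conjugate expression, and the region $-1<y<0$ gives the beta integral $\pi/\cosh\pi\lambda$. Therefore
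$$
\tau(\omega)=-\frac1\pi\int F_+\left[2\ln|\omega|+2\gamma_E+\operatorname{Re}\psi(s)\right]d\lambda+\frac12\int\frac{F_-\,d\lambda}{\cosh\pi\lambda}+O(k|\omega|).
$$

Substitute this into (A.2) and use the Fourier transform of the logarithm,
$$
2\int\hat a(\omega)(\ln|\omega|+\gamma_E)\,d\omega=\int a'(u)\operatorname{sign}u\,\ln|u|\,du .
$$
Only the even part of $F_+(\lambda)$ contributes, and it equals $F_0$. Finally $d\vartheta=-\pi\,d\lambda/\cosh\pi\lambda$. This proves (A.1) together with the estimate of the error.

## Appendix B

Here we evaluate the integrals in (A.1) for
$$
F(w)=\ln\frac{1+\varepsilon yw}{1+\varepsilon y},\qquad y=\tanh\frac{\pi\nu}2 .
$$
In section 3, $y=zg(p_c)$. The results are
$$
\frac1\pi\int F_0\,d\lambda=\frac{\nu^2}2,\qquad -\frac1\pi\int F_0\operatorname{Re}\psi(\tfrac12+i\lambda)\,d\lambda=\ln|\mathcal G(1+i\nu)|, \tag{B.1}
$$
$$
\frac1{4\pi}\int_0^\pi\left[F(e^{i\vartheta})-F(e^{-i\vartheta})\right]d\vartheta=\frac{i\varepsilon}\pi\,\Xi(y). \tag{B.2}
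$$

Formula (B.2) follows by integrating the series of the logarithm term by term. For (B.1), note that
$$
F_0=\frac14\ln\frac{|1-y^2e^{2i\vartheta}|^2}{(1-y^2)^2}=\frac14\ln\frac{\cosh\pi(\lambda+\nu)\cosh\pi(\lambda-\nu)}{\cosh^2\pi\lambda}.
$$
Both sides of each equality in (B.1) vanish at $\nu=0$ together with their first derivatives, so it is enough to compare the second derivatives. In the first equality both are equal to 1. In the second, the left side gives $-\operatorname{Re}I(i\nu)$, where
$$
I(w)=\frac\pi2\int\frac{\psi(\frac12+w+i\lambda)}{\cosh^2\pi\lambda}\,d\lambda=\int_0^\infty\left(\frac{e^{-t}}t-\frac{te^{-wt}}{4\sinh^2(t/2)}\right)dt,\qquad \operatorname{Re}w>-\tfrac12 .
$$
The last expression comes from Gauss's integral for $\psi$. It shows that $I(w+1)-I(w)=\psi'(w+1)$, while the first expression shows that $I(w)=\ln w+o(1)$ as $w\to+\infty$.

The function $\frac{d^2}{dw^2}\ln\mathcal G(1+w)$ has the same two properties, so it coincides with $I(w)$. The second derivative of $\ln|\mathcal G(1+i\nu)|$ is therefore also $-\operatorname{Re}I(i\nu)$, which proves (B.1).
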